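\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathds{R}}
\newcommand{\ZZ}{\mathds{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Bog}{\mathrm{Bog}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\title{Excitation spectrum of the mean-field Bose gas\\
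in a large box. A short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the low-lying energy-momentum spectrum of a homogeneous
Bose gas at high density and large volume. Derezi\'nski and Napi\'orkowski
showed that it is given by the Bogoliubov approximation, with errors that are
explicit in the particle number, the volume and the energy.

We give a short proof of their theorem, with the same errors in the same range
of parameters. Up to constants, the many-body Hamiltonian and the Bogoliubov
Hamiltonian are sums of squares, and we compare the square roots of the two
energies by the triangle inequality. The interaction is never expanded into
quadratic, cubic and quartic parts. As by-products, the potential need not be
pointwise positive, and the leading error in the lower bound improves by one
power of the side length.
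\end{abstract}

\section{Introduction}

At low energy a weakly interacting Bose gas is expected to behave like a
system of independent \emph{quasiparticles}. Bogoliubov \cite{Bo} computed
their dispersion relation by replacing the Hamiltonian with one that is
quadratic in creation and annihilation operators. The notion of a dispersion
relation is most useful when momentum is almost continuous, so one wants to
know how the error of this replacement depends on the volume.

An answer is given by the main theorem of Napi\'orkowski's thesis
\cite[Thm 7.1]{N}, obtained jointly with Derezi\'nski \cite{DN}. Our aim is to
derive that theorem from three short lemmas.

Section \ref{s:main} contains the statement, a discussion of earlier work and
the idea of the argument. The proofs are in Section \ref{s:proofs}, and
Section \ref{s:summary} is a brief summary. The appendix, which is not used in
the proofs, concerns the definition of the periodized potential.

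\section{Formulation and discussion of the main result}\label{s:main}

\subsection{Setup}

Let $v\in L^1(\RR^d)$ be real and even, and suppose that
$\hat v(\p):=\int v(\x)\e^{-\ii\p\x}\,\mathrm{d}\x$ is non-negative and
integrable. The further hypothesis $v\geq0$ of \cite{N,DN} will not be needed.
On the torus $\Lambda=\,]-L/2,L/2]^d$, $L\geq1$, the particles interact through
\[
v^L(\x):=L^{-d}\sum_{\kk\in\frac{2\pi}{L}\ZZ^d}\hat v(\kk)\e^{\ii\kk\x}.
\]
As in \cite{N,DN}, these series are understood to define uniformly bounded
functions:
\begin{equation}\label{per}
\sup_{L\geq1}v^L(\0)<\infty .
\end{equation}
In \cite{N} this convention is tacit. It is used, for instance, in the proof of
Lemma 8.4 there, where $L^dv^L(\0)$ is bounded by $CL^d$. It holds whenever $v$
or $\hat v$ is $O(|\cdot|^{-d-\eta})$ at infinity for some $\eta>0$. The
appendix shows that the theorem is false if \eqref{per} is simply omitted, even
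for $v\geq0$.

In the \emph{mean-field} scaling the coupling constant is the inverse density.
The Hamiltonian and the total momentum are the commuting operators
\[
H_N:=-\sum_{i=1}^N\Delta_i+\frac{L^d}{N}\sum_{1\leq i<l\leq N}v^L(\x_i-\x_l),
\qquad P:=-\ii\sum_{i=1}^N\nabla_i
\]
on the symmetric space $\cH_N:=L^2_{\mathrm s}(\Lambda^N)$. Their dependence on
$L$ is not displayed.

\subsection{Excitation spectrum in the Bogoliubov approximation}

The operator $H_N$ has compact resolvent. Its ground state is unique and
positive \cite[Sect.~XIII.12]{RS}, and so has momentum $\0$. Let $E_N$ be its
energy. We list the eigenvalues of $H_N-E_N$ at total momentum
$\p\in\frac{2\pi}{L}\ZZ^d$, with multiplicity and with the ground state left
out, as $K_N^1(\p)\leq K_N^2(\p)\leq\cdots$. A finite list is continued by
$+\infty$.

The \emph{elementary excitation spectrum} and the \emph{Bogoliubov energy} are
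\[
e_\kk:=|\kk|\sqrt{|\kk|^2+2\hat v(\kk)},\qquad
E_\Bog:=-\frac12\sum_{\kk\neq\0}\big(|\kk|^2+\hat v(\kk)-e_\kk\big)\leq0 .
\]
Each non-empty unordered family $\kk_1,\dots,\kk_m$ of non-zero lattice momenta
with sum $\p$, repetitions allowed, has the energy
$e_{\kk_1}+\dots+e_{\kk_m}$. We list these energies as
$K_\Bog^1(\p)\leq K_\Bog^2(\p)\leq\cdots$.

\subsection{Main result}

\begin{thm}[Derezi\'nski--Napi\'orkowski]\label{main}
For every $c>0$ there are $C$ and $c_1>0$, depending only on $v$, $d$ and $c$,
with the following properties.
\begin{enumerate}
\item Lower bounds.
\begin{enumerate}
\item If $L^{2d+2}\leq cN$, then
\[
E_N\geq\tfrac12\hat v(\0)(N-1)+E_\Bog-CN^{-1/2}L^{2d+3}.
\]
\item If also $K_N^j(\p)\leq cNL^{-d-2}$, then
\begin{align*}
E_N+K_N^j(\p)\geq{}&\tfrac12\hat v(\0)(N-1)+E_\Bog+K_\Bog^j(\p)\\
&-CN^{-1/2}L^{d/2+3}\big(K_N^j(\p)+L^d\big)^{3/2}.
\end{align*}
\end{enumerate}
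\item Upper bounds.
\begin{enumerate}
\item If $L^{2d+1}\leq cN$ and $L^{d+1}\leq c_1N$, then
\[
E_N\leq\tfrac12\hat v(\0)(N-1)+E_\Bog+CN^{-1/2}L^{2d+3/2}.
\]
\item If also $K_\Bog^j(\p)\leq cNL^{-d-2}$ and
$K_\Bog^j(\p)\leq c_1NL^{-2}$, then
\begin{align*}
E_N+K_N^j(\p)\leq{}&\tfrac12\hat v(\0)(N-1)+E_\Bog+K_\Bog^j(\p)\\
&+CN^{-1/2}L^{d/2+3}\big(K_\Bog^j(\p)+L^{d-1}\big)^{3/2}.
\end{align*}
\end{enumerate}
\end{enumerate}
\end{thm}

The proof gives a somewhat better lower bound, namely \eqref{better} below. One
consequence is the following. The corresponding statement in
\cite[Cor.~7.2]{N} requires $L^{4d+6}\leq bN^{1-\alpha}$.

\begin{cor}\label{coro}
Let $b>1$ and $0<\alpha\leq1$. For $N$ large enough and
$L^{4d+4}\leq bN^{1-\alpha}$,
\[
E_N=\tfrac12\hat v(\0)(N-1)+E_\Bog+O(N^{-\alpha/2}).
\]
\end{cor}

The case $L=1$ of Theorem \ref{main} is due to Seiringer \cite{S}. For systems
of fixed size, his result was extended to traps by Grech and Seiringer
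\cite{GS}, and to general interactions by Lewin, Nam, Serfaty and Solovej
\cite{LNSS} and by Nam and Seiringer \cite{NS}. Higher order corrections were
found by Bo{\ss}mann, Petrat and Seiringer \cite{BPS} and by Nam and
Napi\'orkowski \cite{NN}. In that setting it is known that $v\geq0$ is
unnecessary. These papers do not track the volume, and the only proof of
Theorem \ref{main} known to us is that of \cite{DN,N}.

All these works sort the terms of the interaction by the number of condensate
operators they contain, and estimate the non-quadratic remainders one by one.
The proof in \cite{N} takes thirteen lemmas. It also uses a Fock space extended
by negative occupation numbers, and smoothly localized trial states that have
to be orthonormalized again.

\subsection{Outline of the proof}

After adding constants, the exact and the approximate Hamiltonian read
\[
T+\frac12\sum_{\kk\neq\0}\hat v(\kk)\rho_\kk^\dagger\rho_\kk
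\qquad\text{and}\qquad
T+\frac12\sum_{\kk\neq\0}\hat v(\kk)\phi_\kk^\dagger\phi_\kk .
\]
Here $T$ is the kinetic energy, $\rho_\kk$ is a normalized Fourier mode of the
density, and $\phi_\kk=a_\kk+a_{-\kk}^\dagger$. The square root of each energy
is thus a Hilbert seminorm. To compare the two it is enough to bound
$\rho_\kk-\phi_\kk$, and this difference is at most $4N^>/\sqrt N$, where $N^>$
counts the particles outside the condensate (Lemma \ref{l:compare}). The same
estimate covers the sharp truncation of a Fock vector to $N^>\leq N$, so no
smooth localization is needed.

It remains to bound $N^>$ on low-energy states. For $H_N$ we use the sum of
squares again, which reduces the problem to a one-particle double commutator
(Lemma \ref{l:momentN}). For the Bogoliubov Hamiltonian we use that $N^>$
creates at most one pair of quasiparticles (Lemma \ref{l:momentB}).

Several ingredients are borrowed. The overall scheme, a second moment bound for
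$N^>$ followed by the min-max principle, is that of \cite{S,DN}. Those papers
also use the sum of squares, but only to discard it in an a priori estimate
(Onsager's inequality). Treating the $\rho_\kk$ as oscillator coordinates is
the formal method of collective variables of Bogoliubov and Zubarev \cite{BZ}.
The embedding of $\cH_N$ in the Fock space of excitations comes from
\cite{LNSS}, and a sharp truncation in that space is used in \cite{NN}. Moments
of $N^>$ are estimated through commutators in \cite{BBCS,NN}, and the identity
\eqref{double} is the familiar one behind the $f$-sum rule and the IMS formula.
What we have not found in the literature is the comparison of the square roots,
and the resulting proof in which the squares stay unexpanded throughout.

\section{Proofs of the theorem and corollary}\label{s:proofs}

\subsection{Miscellanea}

From now on, sums over $\kk$ run over $\frac{2\pi}{L}\ZZ^d\setminus\{\0\}$, and
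$C$ denotes various constants depending only on $v$, $d$ and $c$. We set
\begin{equation}\label{consts}
g:=\Big(\frac{2\pi}{L}\Big)^2,\qquad
\sigma:=\frac12\sum_\kk\hat v(\kk),\qquad
\epsilon:=4\sqrt{\sigma/N}.
\end{equation}
By \eqref{per}, $\sigma\leq CL^d$.

We use the \emph{min-max principle} \cite[Sect.~XIII.1]{RS} in the following
form. Let $A$ be self-adjoint and bounded below, with compact resolvent. If
$\langle\Psi|A\Psi\rangle\leq a\|\Psi\|^2$ on an $n$-dimensional subspace of
its form domain, then the $n$th eigenvalue of $A$ is at most $a$.

\subsection{Second quantization}

On $\cH_N$ consider the bounded multiplication operators
$\rho_\kk:=N^{-1/2}\sum_{i=1}^N\e^{-\ii\kk\x_i}$. Since
$\sum_{i\neq l}\e^{\ii\kk(\x_i-\x_l)}=N(\rho_\kk^\dagger\rho_\kk-1)$, we have,
with $T:=-\sum_i\Delta_i$,
\begin{equation}\label{AN}
A_N:=H_N-\tfrac12\hat v(\0)(N-1)+\sigma
=T+\frac12\sum_\kk\hat v(\kk)\rho_\kk^\dagger\rho_\kk .
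\end{equation}

Let $\cF$ be the bosonic Fock space over
$l^2\big(\frac{2\pi}{L}\ZZ^d\setminus\{\0\}\big)$, with vacuum $\Omega$. On
$\cF$ we have the operators
\[
N^>=\sum_\kk a_\kk^\dagger a_\kk,\qquad
T=\sum_\kk|\kk|^2a_\kk^\dagger a_\kk,\qquad
P=\sum_\kk\kk\,a_\kk^\dagger a_\kk,\qquad
\Pi:=\one_{[0,N]}(N^>).
\]
They are all diagonal in the occupation number basis, and $T\geq gN^>$.

An occupation number vector in $\cH_N$ is determined by the occupations of the
non-zero modes, because the zero mode holds the remaining particles. This
identifies $\cH_N$ with $\Ran\Pi\subset\cF$. The identification respects $T$,
$P$ and $a_\q^\dagger a_{\q'}$ for $\q,\q'\neq\0$. It turns
$a_\0^\dagger a_\kk$ into $\sqrt{N-N^>}\,a_\kk$, and $a_{-\kk}^\dagger a_\0$
into $a_{-\kk}^\dagger\sqrt{N-N^>}$.

Now $\sqrt N\rho_\kk$ is the sum of $a_\q^\dagger a_{\q+\kk}$ over all lattice
momenta $\q$. Separating the terms $\q=\0$ and $\q=-\kk$ we obtain
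\begin{equation}\label{rho}
\rho_\kk\Pi=\theta a_\kk+a_{-\kk}^\dagger\theta+N^{-1/2}D_\kk\Pi,
\end{equation}
where
\[
\theta:=\sqrt{\max(1-N^>/N,\,0)},\qquad
D_\kk:=\sum_{\q\neq\0,-\kk}a_\q^\dagger a_{\q+\kk}.
\]
Formula \eqref{rho} holds on all of $\cF$, since both sides vanish on the
sectors with $N^>\geq N+1$.

\subsection{Bogoliubov Hamiltonian}

We recall the standard diagonalization. As
$e_\kk^2=(|\kk|^2+\hat v(\kk))^2-\hat v(\kk)^2$, there are $c_\kk\geq1$ and
$s_\kk\geq0$, even in $\kk$, such that
\[
c_\kk^2-s_\kk^2=1,\qquad
c_\kk^2+s_\kk^2=\frac{|\kk|^2+\hat v(\kk)}{e_\kk},\qquad
2c_\kk s_\kk=\frac{\hat v(\kk)}{e_\kk}.
\]
They satisfy
\begin{equation}\label{cs}
g(c_\kk^2+s_\kk^2)\leq e_\kk,\qquad \nu:=\sum_\kk s_\kk^2\leq CL^{d+1}.
\end{equation}
The first bound follows from $g\leq|\kk|^2$ and
$|\kk|^2(|\kk|^2+\hat v(\kk))\leq e_\kk^2$. For the second, note that
$s_\kk^2\leq c_\kk^2s_\kk^2\leq\hat v(\kk)/(8|\kk|^2)$. The modes with
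$|\kk|>1$ therefore contribute at most $\sigma$. Since $\hat v$ is bounded, the
others contribute at most
$CL^2\sum_{1\leq m\leq L}m^{d-1}m^{-2}\leq CL^{d+1}$.

By Shale's criterion (\cite{Sh}, see also \cite{DG}), $\nu<\infty$ implies that
there is a unitary $S$ on $\cF$ such that
\[
b_\kk:=Sa_\kk S^\dagger=c_\kk a_\kk+s_\kk a_{-\kk}^\dagger,
\qquad\text{equivalently}\qquad
a_\kk=c_\kk b_\kk-s_\kk b_{-\kk}^\dagger .
\]
It is the product over the pairs $\{\kk,-\kk\}$ of the operators
$\exp\big(\beta_\kk(a_\kk a_{-\kk}-a_\kk^\dagger a_{-\kk}^\dagger)\big)$ with
$\sinh\beta_\kk=s_\kk$, so it commutes with $P$. Define
\[
H_\Bog:=E_\Bog+\sum_\kk e_\kk b_\kk^\dagger b_\kk .
\]
The vectors $b_{\kk_1}^\dagger\cdots b_{\kk_m}^\dagger S\Omega$, $m\geq0$, form
an orthogonal basis of joint eigenvectors of $H_\Bog$ and $P$. Hence the
$K_\Bog^j(\p)$ are the non-zero eigenvalues of $H_\Bog-E_\Bog$ at momentum
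$\p$. The space $\cD$ of finite linear combinations of these vectors is
invariant under $b_\kk$ and $b_\kk^\dagger$, and thus under $a_\kk$ and
$a_\kk^\dagger$.

Put $\phi_\kk:=a_\kk+a_{-\kk}^\dagger$. The commutation relations give
\[
e_\kk\big(b_\kk^\dagger b_\kk+b_{-\kk}^\dagger b_{-\kk}\big)+e_\kk-|\kk|^2
=|\kk|^2\big(a_\kk^\dagger a_\kk+a_{-\kk}^\dagger a_{-\kk}\big)
+\hat v(\kk)\phi_\kk^\dagger\phi_\kk .
\]
We sum over $\kk$, divide by $2$ and use
$\frac12\sum_\kk(e_\kk-|\kk|^2)=E_\Bog+\sigma$. The result is
\begin{equation}\label{AB}
A_\Bog:=H_\Bog+\sigma=T+\frac12\sum_\kk\hat v(\kk)\phi_\kk^\dagger\phi_\kk .
\end{equation}
All summands are non-negative, so this is an identity of quadratic forms on
$\Dom N^>$ with values in $[0,\infty]$. The last sum is finite on $\Dom N^>$.
Thus a vector of $\Dom N^>$ lies in the form domain of $A_\Bog$ if and only if
it lies in $\Dom T^{1/2}$.

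\subsection{Bounds on interaction}

By \eqref{AN} and \eqref{AB}, the quadratic forms of $A_N$ and $A_\Bog$ are
\begin{align*}
\|\Psi\|_N^2&:=\|T^{1/2}\Psi\|^2+\frac12\sum_\kk\hat v(\kk)\|\rho_\kk\Psi\|^2,\\
\|\Psi\|_\Bog^2&:=\|T^{1/2}\Psi\|^2+\frac12\sum_\kk\hat v(\kk)\|\phi_\kk\Psi\|^2.
\end{align*}

\begin{lemma}\label{l:compare}
Let $\Psi\in\cF$ belong to $\Dom T^{1/2}\cap\Dom N^>$. Then
\begin{align}
\|\Pi\Psi\|_N&\leq\|\Psi\|_\Bog+\epsilon\|N^>\Psi\|,\label{cmpU}\\
\|\Psi\|_\Bog&\leq\|\Psi\|_N+\epsilon\|N^>\Psi\|
\qquad\text{if }\Psi\in\cH_N.\label{cmpL}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{rho},
\[
\phi_\kk-\rho_\kk\Pi
=(1-\theta)a_\kk+a_{-\kk}^\dagger(1-\theta)-N^{-1/2}D_\kk\Pi .
\]
We have $0\leq1-\theta\leq\sqrt{N^>/N}$, because $1-\sqrt{1-t}\leq\sqrt t$ on
$[0,1]$. On the sector $N^>=m$, the operators $a_\kk$ and $a_{-\kk}^\dagger$
have norms $\sqrt m$ and $\sqrt{m+1}$. The operator $D_\kk$ is the second
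quantization of a contraction, so its norm there is at most $m$. On this sector
the three terms above therefore have norms at most $m/\sqrt N$,
$\sqrt{m(m+1)/N}$ and $m/\sqrt N$. Each term maps different sectors to
orthogonal ones, and $m(m+1)\leq4m^2$. Hence
\[
\|(\phi_\kk-\rho_\kk\Pi)\Psi\|\leq4N^{-1/2}\|N^>\Psi\| .
\]
It follows that in the Hilbert space $\cF\oplus\bigoplus_\kk\cF$ the vectors
\[
\Big(T^{1/2}\Psi,\ \big(\sqrt{\hat v(\kk)/2}\;\phi_\kk\Psi\big)_\kk\Big)
\quad\text{and}\quad
\Big(T^{1/2}\Psi,\ \big(\sqrt{\hat v(\kk)/2}\;\rho_\kk\Pi\Psi\big)_\kk\Big)
\]
are at distance at most $\epsilon\|N^>\Psi\|$. The first has norm
$\|\Psi\|_\Bog$. Since $\Pi$ commutes with $T$, the second has norm at least
$\|\Pi\Psi\|_N$, with equality if $\Psi\in\cH_N$. Both claims follow from the
triangle inequality.
\end{proof}

We treat parts (a) and (b) of Theorem \ref{main} together, by allowing $j=0$
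when $\p=\0$ and setting $K_N^0(\0):=K_\Bog^0(\0):=0$. Fix $\p$ and $j$, and put
\begin{align*}
\lambda&:=E_N+K_N^j(\p)-\tfrac12\hat v(\0)(N-1)+\sigma,\\
\mu&:=E_\Bog+K_\Bog^j(\p)+\sigma .
\end{align*}
These are the $n$th eigenvalues of $A_N$ and $A_\Bog$ at momentum $\p$, where
$n=j$ for $\p\neq\0$ and $n=j+1$ for $\p=\0$. Theorem \ref{main} is a two-sided
estimate of $\lambda-\mu$. The constant trial function gives
$E_N\leq\frac12\hat v(\0)(N-1)$, and we know that $E_\Bog\leq0$. Therefore
\begin{equation}\label{apriori}
0\leq\lambda\leq K_N^j(\p)+\sigma,\qquad 0\leq\mu\leq K_\Bog^j(\p)+\sigma .
\end{equation}

\subsection{Lower bound}

Part (1) of Theorem \ref{main} will be deduced from an inequality that holds
for all $N$ and $L$.

\begin{thm}\label{lower}
If $\lambda<\infty$, then
$\sqrt\mu\leq\sqrt\lambda+\epsilon\big(\lambda/g+\sqrt{\sigma/g}\,\big)$.
\end{thm}

We first bound the number of excited particles.

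\begin{lemma}\label{l:momentN}
Every unit vector $\Psi\in\Dom A_N$ satisfies
$\|N^>\Psi\|\leq\|A_N\Psi\|/g+\sqrt{\sigma/g}$.
\end{lemma}

\begin{proof}
On $\cH_N$ we have $N^>=\sum_iQ_i$, where $Q$ projects onto the orthogonal
complement of the constants in $L^2(\Lambda)$. The operator $\rho=\rho_\kk$
commutes with its adjoint, so
\begin{equation}\label{double}
N^>\rho^\dagger\rho+\rho^\dagger\rho N^>
=\rho^\dagger N^>\rho+\rho N^>\rho^\dagger+[\rho^\dagger,[\rho,N^>]] .
\end{equation}
All operators here are bounded, and the first two terms on the right are
non-negative. Let $u$ be the unitary operator of multiplication by
$\e^{-\ii\kk\x}$. Operators acting on different particles commute, and hence
\[
[\rho^\dagger,[\rho,N^>]]
=\frac1N\sum_{i=1}^N\big(2Q-u^\dagger Qu-uQu^\dagger\big)_i\geq-2 .
\]
Thus $\re\langle N^>\Psi|\rho_\kk^\dagger\rho_\kk\Psi\rangle\geq-1$ for every
$\kk$. Moreover $\langle N^>\Psi|T\Psi\rangle\geq g\|N^>\Psi\|^2$, since $T$
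commutes with $N^>$ and $T\geq gN^>$. By \eqref{AN},
\[
g\|N^>\Psi\|^2-\sigma\leq\re\langle N^>\Psi|A_N\Psi\rangle
\leq\|N^>\Psi\|\,\|A_N\Psi\| .
\]
Solving this quadratic inequality for $\|N^>\Psi\|$ gives the claim.
\end{proof}

\begin{proof}[Proof of Thm \ref{lower}]
Let $\Psi$ be a unit vector in the span of the first $n$ eigenvectors of $A_N$
with momentum $\p$. Then $\|\Psi\|_N\leq\sqrt\lambda$ and
$\|A_N\Psi\|\leq\lambda$. By \eqref{cmpL} and Lemma \ref{l:momentN},
\[
\|\Psi\|_\Bog\leq\sqrt\lambda+\epsilon\big(\lambda/g+\sqrt{\sigma/g}\,\big).
\]
Now apply the min-max principle to $A_\Bog$ at momentum $\p$.
\end{proof}

\begin{proof}[Proof of Thm \ref{main} (1)]
Put $X:=K_N^j(\p)+L^d$. By \eqref{apriori} and $\sigma\leq CL^d$ we have
$\lambda\leq CX$ and
\[
\epsilon\big(\lambda/g+\sqrt{\sigma/g}\,\big)\leq CN^{-1/2}L^{d/2+2}X .
\]
Squaring the inequality of Theorem \ref{lower} we get, with no condition on $N$
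and $L$,
\begin{equation}\label{better}
\mu-\lambda\leq CN^{-1/2}L^{d/2+2}X^{3/2}+CN^{-1}L^{d+4}X^2 .
\end{equation}
The hypotheses give $L^{d+2}X\leq2cN$, so both terms are at most
$CN^{-1/2}L^{d/2+3}X^{3/2}$. This is (1b). For $j=0$ we have $X=L^d$, and it is
(1a).
\end{proof}

\subsection{Upper bound}

The counterpart of Theorem \ref{lower} reads as follows.

\begin{thm}\label{upper}
Let $r:=2K_\Bog^j(\p)/g+6\nu+4$. If $r<N$, then
\[
\big(1-r^2/N^2\big)\lambda\leq\big(\sqrt\mu+\epsilon r\big)^2 .
\]
\end{thm}

Again we begin with the number of excited particles.

\begin{lemma}\label{l:momentB}
Let $\kappa\geq0$. Every unit vector
$\Psi\in\Ran\one_{[0,\kappa]}(H_\Bog-E_\Bog)$ belongs to $\Dom N^>$, and
$\|N^>\Psi\|\leq2\kappa/g+6\nu+4$.
\end{lemma}

\begin{proof}
Only finitely many quasiparticle basis vectors have excitation energy at most
$\kappa$, so $\Psi\in\cD$. The operator
\[
M:=\sum_\kk(c_\kk^2+s_\kk^2)b_\kk^\dagger b_\kk
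\]
is diagonal in the same basis, and \eqref{cs} shows that
$\Psi\in\Ran\one_{[0,\kappa/g]}(M)$.

Let $J$ be a finite set of non-zero momenta and
$N_J:=\sum_{\kk\in J}a_\kk^\dagger a_\kk$. From
$a_\kk=c_\kk b_\kk-s_\kk b_{-\kk}^\dagger$ we draw two conclusions. First,
$a_\kk^\dagger a_\kk\leq2c_\kk^2b_\kk^\dagger b_\kk
+2s_\kk^2(b_{-\kk}^\dagger b_{-\kk}+1)$, so that
\begin{equation}\label{NJ}
0\leq N_J\leq2M+2\nu\qquad\text{on }\cD .
\end{equation}
Second, the only term of $a_\kk^\dagger a_\kk$ that raises the value of $M$ is
a multiple of $b_\kk^\dagger b_{-\kk}^\dagger$. It raises $M$ by
$2+4s_\kk^2$, which is at most $2+2\nu$ because $s_\kk=s_{-\kk}$.

Hence both $\Psi$ and $N_J\Psi$ lie in the range of $R:=\one_{[0,m]}(M)$, where
$m:=\kappa/g+2+2\nu$. The projection $R$ preserves $\cD$, and \eqref{NJ} gives
$0\leq RN_JR\leq2m+2\nu$. Therefore
\[
\|N_J\Psi\|=\|RN_JR\Psi\|\leq2m+2\nu=2\kappa/g+6\nu+4 .
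\]
Finally, let $J$ increase to the set of all non-zero momenta and use monotone
convergence in the occupation number basis.
\end{proof}

\begin{proof}[Proof of Thm \ref{upper}]
Let $\cK$ be the span of the first $n$ eigenvectors of $A_\Bog$ with momentum
$\p$, and let $\Psi\in\cK$ be a unit vector. Lemma \ref{l:momentB} gives
$\|N^>\Psi\|\leq r$. By \eqref{AB}, $\Psi\in\Dom T^{1/2}$ and
$\|\Psi\|_\Bog\leq\sqrt\mu$. Using \eqref{cmpU} and
$\|(1-\Pi)\Psi\|\leq\|N^>\Psi\|/N$ we obtain
\[
\|\Pi\Psi\|_N\leq\sqrt\mu+\epsilon r,\qquad
\|\Pi\Psi\|^2\geq1-r^2/N^2>0 .
\]
In particular, $\Pi\cK$ is an $n$-dimensional subspace of the form domain of
$A_N$, and its vectors have momentum $\p$. The min-max principle finishes the
proof.
\end{proof}

\begin{proof}[Proof of Thm \ref{main} (2)]
Put $Y:=K_\Bog^j(\p)+L^{d-1}$. The hypotheses give $L^{d+2}Y\leq2cN$ and
$L^2Y\leq2c_1N$. By \eqref{cs}, $r\leq C_0L^2Y$ with $C_0$ depending only on
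$v$ and $d$. We choose $c_1:=1/(4C_0)$, so that $r\leq N/2$. By
\eqref{apriori} and \eqref{consts},
\[
\sqrt\mu\leq CLY^{1/2},\qquad
\epsilon r\leq CN^{-1/2}L^{d/2+2}Y\leq CLY^{1/2}.
\]
Theorem \ref{upper} now gives $\lambda\leq CL^2Y$. Applying it once more, and
using $(r/N)^2\leq(r/N)^{1/2}$, we find
\begin{align*}
\lambda-\mu&\leq\epsilon r\big(2\sqrt\mu+\epsilon r\big)+\lambda\,(r/N)^{1/2}\\
&\leq CN^{-1/2}L^{d/2+3}Y^{3/2}+CN^{-1/2}L^3Y^{3/2}.
\end{align*}
Since $L\geq1$, this is (2b). For $j=0$ we have $Y=L^{d-1}$, and it is (2a).
\end{proof}

\subsection{Proof of Corollary \ref{coro}}

Take $\p=\0$ and $j=0$. By \eqref{better},
\[
\mu-\lambda\leq CN^{-1/2}L^{2d+2}+CN^{-1}L^{3d+4}=O(N^{-\alpha/2}).
\]
Moreover $L^{2d+1}\leq bN$, and $L^{d+1}\leq(bN)^{1/4}\leq c_1N$ for large $N$.
So Theorem \ref{main} (2a) applies with $c=b$ and gives
$\lambda-\mu\leq CN^{-1/2}L^{2d+3/2}=O(N^{-\alpha/2})$. \qed

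\section{Summary and outlook}\label{s:summary}

Theorem \ref{main} follows from one estimate on $\rho_\kk-\phi_\kk$ and two
bounds on $N^>$. The intermediate Theorems \ref{lower} and \ref{upper} have
explicit constants. They hold on any single torus for every even, non-negative
and summable sequence $\hat v(\kk)$.

The method depends on $\hat v\geq0$, so it does not replace the arguments of
\cite{LNSS,NS} for general interactions. It also controls $N^>$ only through
the kinetic gap $g$, which closes as $L\to\infty$. The thermodynamic limit at
fixed density therefore lies outside its scope.

\appendix
\section{The periodized potential}

We show that \eqref{per} does not follow from $v,\hat v\geq0$ and
$v,\hat v\in L^1$, and that these conditions alone do not imply
Theorem \ref{main}. (No priority is claimed for this remark; \cite{DN} has an
erratum, which we have not seen.)

For an integer $R\geq1$ let
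\[
w_R(t):=\e^{-\pi t^2/R^2}\,\frac1R\sum_{|m|<R}\Big(1-\frac{|m|}{R}\Big)
\e^{2\pi\ii mt}.
\]
The sum is the Fej\'er kernel, so $w_R\geq0$ and $w_R(0)=1$. Furthermore
\[
\hat w_R(\xi)=\sum_{|m|<R}\Big(1-\frac{|m|}{R}\Big)
\e^{-R^2(\xi-2\pi m)^2/(4\pi)}\geq0 .
\]
Thus $\|w_R\|_1=\hat w_R(0)\leq2$, $\|\hat w_R\|_1=2\pi$, and
$\hat w_R(2\pi m)\geq\frac12$ for integers $|m|\leq R/2$.

In dimension $3$ put
\[
v(\x):=\sum_{l\geq1}l^{-2}\,w_{2^l}(x_1)w_{2^l}(x_2)w_{2^l}(x_3).
\]
Then $v$ and $\hat v$ are even, non-negative and integrable. Take $L=1$. For
every $l$ there are at least $2^{3l}$ non-zero lattice momenta with
$|\kk|\leq C2^l$ and $\hat v(\kk)\geq l^{-2}/8$. So \eqref{per} fails, and
\[
-E_\Bog=\frac12\sum_\kk\frac{\hat v(\kk)^2}{|\kk|^2+\hat v(\kk)+e_\kk}
\geq C^{-1}l^{-4}2^l\qquad\text{for all }l .
\]
Hence $E_\Bog=-\infty$. On the other hand, the periodization of $v$ is a
non-negative function in $L^1(\Lambda)$, so $E_N\geq0$. Thus (2a) fails for
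every $N$.

\begin{thebibliography}{99}

\bibitem{BBCS} C.~Boccato, C.~Brennecke, S.~Cenatiempo, B.~Schlein,
The excitation spectrum of Bose gases interacting through singular potentials,
\emph{J. Eur. Math. Soc.} 22 (2020); arXiv:1704.04819.

\bibitem{Bo} N.~N.~Bogoliubov, On the theory of superfluidity,
\emph{J. Phys. (USSR)} 11 (1947), 23--32.

\bibitem{BZ} N.~N.~Bogoliubov, D.~N.~Zubarev, The wave function of the lowest
state of a system of interacting Bose particles,
\emph{Sov. Phys. JETP} 1 (1955), 83--90.

\bibitem{BPS} L.~Bo{\ss}mann, S.~Petrat, R.~Seiringer, Asymptotic expansion of
low-energy excitations for weakly interacting bosons,
\emph{Forum Math. Sigma} 9 (2021), e28.

\bibitem{DG} J.~Derezi\'nski, C.~G\'erard, \emph{Mathematics of Quantization
and Quantum Fields}, Cambridge University Press, 2013.

\bibitem{DN} J.~Derezi\'nski, M.~Napi\'orkowski, Excitation spectrum of
interacting bosons in the mean-field infinite-volume limit,
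\emph{Ann. Henri Poincar\'e} 15 (2014), 2409--2439; arXiv:1305.3641.

\bibitem{GS} P.~Grech, R.~Seiringer, The excitation spectrum for weakly
interacting bosons in a trap, \emph{Commun. Math. Phys.} 322 (2013), 559--591.

\bibitem{LNSS} M.~Lewin, P.~T.~Nam, S.~Serfaty, J.~P.~Solovej, Bogoliubov
spectrum of interacting Bose gases,
\emph{Comm. Pure Appl. Math.} 68 (2015), 413--471.

\bibitem{NN} P.~T.~Nam, M.~Napi\'orkowski, Two-term expansion of the ground
state one-body density matrix of a mean-field Bose gas,
\emph{Calc. Var. Partial Differential Equations} 60 (2021); arXiv:2010.03595.

\bibitem{NS} P.~T.~Nam, R.~Seiringer, Collective excitations of Bose gases in
the mean-field regime, \emph{Arch. Ration. Mech. Anal.} 215 (2015), 381--417.

\bibitem{N} M.~Napi\'orkowski, \emph{Excitation spectrum and quasiparticles in
quantum gases. A rigorous approach}, Ph.D. thesis, University of Warsaw, 2014;
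arXiv:1409.0635.

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics
IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{S} R.~Seiringer, The excitation spectrum for weakly interacting
bosons, \emph{Commun. Math. Phys.} 306 (2011), 565--578.

\bibitem{Sh} D.~Shale, Linear symmetries of free boson fields,
\emph{Trans. Amer. Math. Soc.} 103 (1962), 149--167.

\end{thebibliography}

\end{document}
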